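# Squarefree integers with more than half of their digits prescribed

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dietmann, Elsholtz and Shparlinski obtained the expected asymptotic count of squarefree integers when any proportion less than 2/5 of the binary digits is prescribed, in arbitrary positions. We raise 2/5 to 6/11. The result holds in every base, and in bases $g\ge14$ the proportion can be raised to 5/9. The proof is elementary.

## 1. Introduction

Fix a base $g\ge2$. Choose $k$ of the positions $0,\dots,n-1$ and prescribe a digit at each of them. Let $\mathcal N$ be the set of the $g^{n-k}$ integers in $[0,g^n)$ with these digits.

### Previous results

Dietmann, Elsholtz and Shparlinski [3, Theorem 3.1] treated $g=2$ with the last digit prescribed to be 1. They proved that $\mathcal N$ contains $(8/\pi^2+o(1))|\mathcal N|$ squarefree integers if
$$k<(2/5-\varepsilon)n.$$
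To my knowledge this is the best previous range for arbitrary positions. For primes, Bourgain [1] (base 2) and Swaenepoel [7] (all bases) allow a small positive proportion of prescribed digits.

Squarefree integers have also been counted under other digital restrictions. Filaseta and Konyagin [4] treated integers with digits 0 and 1 in bases 3, 4 and 5. Carrillo Santana [2] gave a Fourier-analytic criterion. Johnston and Kerr [5] and Tuxanidy [8] treated palindromes. These works concern digit patterns with a regularity that an arbitrary set of positions need not have.

### New results

Put
$$c_2=\frac32,\qquad c_g=\max\Big\{\frac54,\ \frac{\log(2g-1)}{\log g}\Big\}\quad(g\ge3),\qquad \kappa_g=\frac{4c_g}{8c_g-1}.$$
Then $5/4\le c_g\le3/2$, so $6/11\le\kappa_g\le5/9$. In particular
$$\kappa_2=\frac6{11},\qquad \kappa_{10}=0.5541\ldots,\qquad \kappa_g=\frac59\quad(g\ge14).$$

Let $\theta(\mathcal N)$ be the proportion of elements of $\mathcal N$ that are not divisible by the square of any prime factor of $g$. It depends only on the conditions imposed on the last two digits.

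**Theorem 1.** *For every $g\ge2$ and $\varepsilon>0$ there is $\eta>0$ such that, if $k\le(\kappa_g-\varepsilon)n$, then*
$$\#\{s\in\mathcal N:\ s\text{ squarefree}\}=\Big(\theta(\mathcal N)\prod_{p\nmid g}(1-p^{-2})+O_{g,\varepsilon}(n^{-\eta})\Big)|\mathcal N|,$$
*uniformly in the positions and values of the prescribed digits.*

In the setting of [3], this gives $(8/\pi^2+O(n^{-\eta}))|\mathcal N|$ squarefree integers for all $k\le(6/11-\varepsilon)n$. Thus $\mathcal N\subset[0,X)$ may have only $X^{5/11+\varepsilon}$ elements, fewer than $X^{1/2}$. I do not expect the constants $\kappa_g$ to be optimal.

The main work is the following bound for large square divisors.

**Theorem 2.** *Under the same hypotheses there is $\eta=\eta(g,\varepsilon)>0$ such that, for all $D\ge1$,*
$$\#\{(s,d):\ s\in\mathcal N\setminus\{0\},\ d\ge D,\ (d,g)=1,\ d^2\mid s\}\ll_{g,\varepsilon}D^{-\eta}|\mathcal N|.$$

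### Method and attribution

Section 2 counts square divisors in a short arithmetic progression. Section 3 gives four estimates, suited to different arrangements of the free digits. Section 4 shows that one of them always applies when $d$ is at least about $|\mathcal N|^{1/2}$. Section 5 reduces smaller $d$ to that case.

The use of intervals of positions, and of a planar lattice attached to two such intervals, comes from [3]. Passing to differences of multiples of $d^2$ with restricted digits is an idea I take from [4]. We combine it with Plotkin's argument [6] from coding theory. Lemma 1 is a version for progressions of the classical Jarník–van der Corput bound for lattice points near a curve. Related hybrid real and $p$-adic estimates, including the argument for (2.1), appear in [5].

The main new ingredients are Lemmas 4 and 6, the choice of intervals in Section 4, and the reduction in Section 5.

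All implied constants may depend on $g$. We use the divisor bound $\tau(m)\ll_\epsilon m^\epsilon$ freely.

## 2. Square divisors in a short progression

**Lemma 1.** *Let $D,H,Y\ge1$. Let $P$ be an arithmetic progression of at most $H$ integers whose common difference $q$ divides a power of $g$. The number of pairs $(t,d)$ with*
$$t\in P,\qquad 0<|t|\le Y,\qquad D\le d<gD,\qquad (d,g)=1,\qquad d^2\mid t$$
*is, for every $\epsilon>0$,*
$$\ll_\epsilon Y^\epsilon\Big(\frac HD+\min\Big\{\frac Y{D^2},\Big(\frac YD\Big)^{1/3}\Big\}\Big).$$

*Proof.* All terms of $P$ have the same greatest common divisor with $q$, and this divisor is coprime to $d$. Dividing by it, we may assume that the terms are coprime to $q$. By symmetry we count only $t>0$.

Write $t=md^2$ and restrict to a dyadic range $M\le m<2M$, where $1\le M\le Y/D^2$. Let $Z$ be the number of solutions in this range. It suffices to prove
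$$Z\ll H/D+M\qquad\text{and}\qquad Z\ll_\epsilon Y^\epsilon\big(H/D+(MD)^{1/3}\big).$$

Modulo a divisor of a power of $g$, a unit has $O(1)$ square roots and $O(1)$ cube roots. So for fixed $m$, the number $d$ lies in $O(1)$ classes modulo $q$. It also lies in an interval of length at most $qH/(MD)$. Hence
$$\text{each } m \text{ occurs in } O\big(1+H/(MD)\big)\text{ solutions.}\tag{2.1}$$
This proves the first bound. It also proves the second if $M\le D^{1/2}$. Fixing $d$ instead gives $Z\ll H/D+D$, which proves the second bound if $M\ge D^2$.

Now assume $D^{1/2}<M<D^2$, and put
$$R=(MD)^{1/3},\qquad U=D/R>1,\qquad H_0=DR=MU^2 .$$

*Step 1: normalising the progression.* Let $r$ be the largest integer with $r^2\mid q$ and $r\le R$.

If $q/r^2$ is squarefree, then $q/r^2\le g$. So $P$ lies in a progression of difference $r^2$ with $O(H)$ terms.

Otherwise $(pr)^2\mid q$ for some prime $p\mid g$, so $r>R/g$. The relevant terms of $P$ have size $O(MD^2)$. They therefore lie in a progression of difference $r^2$ with $O(MD^2/R^2)=O(H_0)$ terms.

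In both cases the relevant terms are covered by $O(1+H/H_0)$ progressions of difference $r^2$, each with at most $H_0$ terms, all coprime to $r$. Since $(1+H/H_0)R=R+H/D$, it suffices to show that each of these progressions gives $O_\epsilon(Y^\epsilon R)$ solutions.

Fix one that gives a solution, and let $t_0\asymp MD^2$ be the corresponding term. Put $L=rU\le D$. Every term $t$ of this progression satisfies
$$t\equiv t_0\pmod{r^2},\qquad |t-t_0|\le ML^2.\tag{2.2}$$
Since $H_0/(MD)=R/M\le1$, each $m$ occurs in $O(1)$ solutions by (2.1).

*Step 2: cells.* Cut $[D,gD)$ into intervals of length $L$, the last possibly shorter. Split each interval into residue classes modulo $r$. This gives $O(rD/L)=O(R)$ cells.

In each cell containing the $d$-coordinate of a solution, choose a solution $(d,m)$ with $d$ least, and call it the base of the cell. Since $H_0<D^2$, different solutions have different $d$. By (2.2), every other solution in the cell has the form
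$$(d',m')=(d+r\alpha,\ m+r\beta),\qquad \alpha,\beta\in\mathbb Z,\quad 1\le\alpha\le U.$$
The bases and the solutions with $\beta=0$ number $O(R)$ in total.

*Step 3: counting cells with a given difference.* With $t=md^2$ and $t'=m'd'^2$ we have the identity
$$\beta d^2d'^2+t_0\alpha(d+d')=\frac{(t'-t_0)d^2-(t-t_0)d'^2}{r}.\tag{2.3}$$
By (2.2), the right side is divisible by $r$ and is $O(MD^2LU)$. As $L\le D$, it follows that
$$|\beta|\ll MU/D.$$

Fix $(\alpha,\beta)$. Reducing (2.3) modulo $r$ gives
$$\beta d^3\equiv-2t_0\alpha\pmod r.$$
Since $(t_0,r)=1$, this forces $(\beta,r)\mid2\alpha$. It then confines $d$ to $O((\alpha,r))$ classes modulo $r$.

Replacing $d'$ by $d$ on the left of (2.3) changes it by $O(MD^2LU)$. Dividing by $d^4$, we get
$$\beta+2t_0\alpha d^{-3}\ll MLU/D^2.$$
On $[D,gD]$ the monotone function $2t_0\alpha x^{-3}$ has derivative of size $\asymp\alpha M/D^2$. So $d$ lies in an interval of length $O(LU/\alpha)$.

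Thus $(\alpha,\beta)$ occurs in $O((\alpha,r)U/\alpha)$ cells. There are $O(MU/D)$ nonzero values of $\beta$. The number of solutions with $\beta\ne0$ is therefore
$$\ll\frac{MU}{D}\sum_{\alpha\le U}\frac{(\alpha,r)U}{\alpha}\ll\frac{MU^2}{D}\,\tau(r)\log(2U)\ll_\epsilon Y^\epsilon R.\qquad\square$$

## 3. Four estimates

### Notation

For a finite set $E$ of positions let
$$\Omega(E)=\Big\{\sum_{j\in E}x_jg^j:\ x_j\in\{0,\dots,g-1\}\Big\},\qquad \Delta(E)=\Omega(E)-\Omega(E).$$
For $s$ uniformly distributed on $\Omega(E)$ and $v\ge1$, put
$$\rho_v(E)=\max_a\mathbb P(s\equiv a \bmod v).$$
Conditioning on digits shows that $\rho_v(E)\le\rho_v(E')$ whenever $E'\subset E$.

Let $F\subset\{0,\dots,n-1\}$ be the set of free positions. The other positions are called fixed. A *window* is a set of consecutive positions in $\{0,\dots,n-1\}$. For a window $B$ write
$$f_B=|B\cap F|,\qquad k_B=|B\setminus F|.$$

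For an integer $\ell\ge0$ let
$$\mathcal D_\ell=\{d:\ g^\ell\le d<g^{\ell+1},\ (d,g)=1\}.$$
Call an integer $a$ *admissible* if $a+\Omega(F)\subset(-g^n,g^n)$. Define
$$S_\ell(a,F)=g^{-|F|}\,\#\{(s,d):\ s\in a+\Omega(F),\ s\ne0,\ d\in\mathcal D_\ell,\ d^2\mid s\},$$
$$T_\ell(F)=\sum_{d\in\mathcal D_\ell}\rho_{d^2}(F).$$
Clearly $S_\ell(a,F)\le T_\ell(F)$.

We write $A\lesssim A'$ if $A\ll_\epsilon g^{\epsilon n}A'$ for every $\epsilon>0$.

### Two observations

Let $B\subset W$ be nonempty windows and let $x\in\Delta(W\setminus B)$. After division by $g^{\min W}$, the set $x+\Delta(B)$ is a progression whose difference is a power of $g$. It has fewer than $2g^{|B|}$ terms, all of absolute value less than $g^{|W|}$. By Lemma 1, the number of $d\in\mathcal D_\ell$ such that $d^2$ divides a nonzero element of $x+\Delta(B)$ is
$$\lesssim g^{|B|-\ell}+\min\{g^{|W|-2\ell},\ g^{(|W|-\ell)/3}\}.\tag{3.1}$$

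Next, a class modulo $d^2$ contains at most $g^{|B|}/d^2+1$ elements of $\Omega(B)$. Hence
$$T_\ell(F)\ll g^{k_B-\ell}\qquad\text{if }|B|>2\ell.\tag{3.2}$$
If $|B|\le2\ell$, the elements of $\Omega(B)$ are distinct modulo $d^2$ for every $d\in\mathcal D_\ell$.

### Short lists of differences

For $g\ge3$ put $\mathcal L(E)=\Delta(E)$. For $g=2$ let $\mathcal L(E)$ be the set of sums $\sum_{j\in E}x_j2^j$ with $x_j\in\{0,\pm1\}$ and at most $|E|/2$ nonzero coefficients. Writing $c=c_g$, in both cases we have
$$|\mathcal L(E)|\le g^{c|E|}.\tag{3.3}$$

In any sequence of $|E|+2$ elements of $\Omega(E)$, two terms have their difference in $\mathcal L(E)$. For $g\ge3$ this is trivial. For $g=2$, encode the terms as vectors $\xi_1,\dots,\xi_N\in\{\pm1\}^E$. If every two differ in more than $|E|/2$ places, all their pairwise inner products are at most $-1$. Then
$$0\le\Big\|\sum_i\xi_i\Big\|^2\le N|E|-N(N-1),$$
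so $N\le|E|+1$.

Let $E^{(j)}$ denote the set of the $j$ smallest elements of $E$.

**Lemma 2.** *Let $B$ be a possibly empty window, let $G\subset B$, and let $E$ be disjoint from $B$. For $v\ge1$, let $j(v)$ be the least $j\in\{0,\dots,|E|\}$ such that $v$ divides a nonzero element of $\Delta(B)+\mathcal L(E^{(j)})$. Put $j(v)=|E|+1$ if there is no such $j$. If $j(v)\ge1$, then*
$$\rho_v(G\cup E)\le j(v)\,g^{1-|G|-j(v)}.$$

*Proof.* Let $j=j(v)-1$. Suppose that $j+2$ distinct elements of $\Omega(G\cup E^{(j)})$ are congruent modulo $v$. Two of them have $E^{(j)}$-parts differing by an element of $\mathcal L(E^{(j)})$. The difference of these two elements is a nonzero multiple of $v$ in $\Delta(B)+\mathcal L(E^{(j)})$, a contradiction. So $\rho_v(G\cup E^{(j)})\le(j+1)g^{-|G|-j}$. $\square$

### The estimates

In Lemmas 3–6 the windows are nonempty.

**Lemma 3.** *For every window $B$ and admissible $a$,*
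$$S_\ell(a,F)\lesssim g^{k_B-\ell}+g^{(n-\ell)/3-f_B}.$$

*Proof.* Fix the digits in $F\setminus B$, which can be done in $g^{|F|-f_B}$ ways. The remaining values of $s$ lie in a translate of $\Omega(B)$. Apply Lemma 1 with $H=g^{|B|}$ and $Y=g^n$. $\square$

**Lemma 4.** *Let $B$ be a window, and let $E_1,E_2$ be disjoint subsets of $F\setminus B$ with $e$ elements each. Suppose that each set $B\cup E_i$ lies in a window of length at most $h$. Then*
$$T_\ell(F)\lesssim g^{\ell-f_B-e}+g^{k_B-\ell}+g^{(h-\ell)/3-f_B}.$$

*Proof.* By (3.2) we may assume $|B|\le2\ell$. Put $u=\min B$ and $H=g^{|B|}$. Let $s_1,s_1',s_2,s_2'$ be independent, with $s_i$ and $s_i'$ uniform on $\Omega(E_i)$.

Fix $d\in\mathcal D_\ell$ and let $V_i=g^{-u}s_i\in\mathbb Z/d^2\mathbb Z$. Given $s_1$ and $s_2$, at most one element of $\Omega(B)$ completes $s_1+s_2$ to a specified class modulo $d^2$. Hence
$$\rho_{d^2}(F)\le g^{-f_B}\max_I\mathbb P(V_1+V_2\in I),$$
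where $I$ runs over arcs of $H$ consecutive residues.

Partition $\mathbb Z/d^2\mathbb Z$ into arcs $J$ of $H$ residues, one of them possibly shorter. For fixed $I$ and $J$, at most four arcs $J'$ of the partition satisfy $(J+J')\cap I\ne\emptyset$. This relation between $J$ and $J'$ is symmetric, so the Cauchy–Schwarz inequality gives
$$\mathbb P(V_1+V_2\in I)\le4\prod_{i=1}^2\Big(\sum_J\mathbb P(V_i\in J)^2\Big)^{1/2}\le4\sqrt{\pi_1(d)\pi_2(d)}.$$
Here $\pi_i(d)$ is the probability that $d^2$ divides some element of $s_i-s_i'+\Delta(B)$.

The event $s_i=s_i'$ has probability $g^{-e}$. If $s_i\ne s_i'$, then $0\notin s_i-s_i'+\Delta(B)$ by uniqueness of base $g$ expansions. So (3.1) gives
$$\sum_{d\in\mathcal D_\ell}\pi_i(d)\lesssim g^{\ell-e}+g^{|B|-\ell}+g^{(h-\ell)/3}.$$
A second application of Cauchy–Schwarz, now over $d$, completes the proof. $\square$

**Lemma 5.** *Let $B\subset W$ be windows and put $e=f_W-f_B$. Then*
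$$T_\ell(F)\lesssim g^{\ell-f_W}+g^{(c-1)e+k_B-\ell}+g^{ce+k_W-2\ell}.$$

*Proof.* By (3.2) we may assume $|B|\le2\ell$. Apply Lemma 2 with $G=F\cap B$ and $E=F\cap(W\setminus B)$. For $d\in\mathcal D_\ell$ we have $j(d^2)\ge1$, and so
$$\rho_{d^2}(F)\lesssim g^{-f_B-j(d^2)}.$$

The $d$ with $j(d^2)=e+1$ contribute $\lesssim g^{\ell-f_W}$. For $j\le e$, by (3.1) and (3.3), the number of $d$ with $j(d^2)=j$ is
$$\lesssim g^{cj}\big(g^{|B|-\ell}+g^{|W|-2\ell}\big).$$
Multiply by $g^{-f_B-j}$, sum over $j\le e$, and use $|W|=f_B+e+k_W$. $\square$

**Lemma 6.** *Let $B_1,B_2$ be disjoint windows, and write $f_i=f_{B_i}$ and $k_i=k_{B_i}$. Then*
$$T_\ell(F)\lesssim g^{\ell-f_1-f_2}+g^{k_1+k_2-\ell}+g^{(1-\frac1{2c})\ell-\frac12(f_1+f_2)}.$$

*Proof.* Let $u_i=\min B_i$, with $u_1<u_2$, and let $G_i=(F\cap B_i)-u_i$. For $d\in\mathcal D_\ell$, choose a class modulo $d^2$ that contains $g^{u_1}x_1+g^{u_2}x_2$ for as many $(x_1,x_2)\in\Omega(G_1)\times\Omega(G_2)$ as possible. Let $A_d$ be the set of these pairs. Then
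$$\rho_{d^2}(F)\le|A_d|\,g^{-f_1-f_2}.$$
The set $A_d$ lies in a rectangle with sides $g^{|B_1|}$ and $g^{|B_2|}$. It also lies in a coset of the lattice
$$\Gamma_d=\{(x_1,x_2)\in\mathbb Z^2:\ g^{u_1}x_1+g^{u_2}x_2\equiv0\bmod d^2\},$$
which has determinant $d^2$.

The $d$ with $|A_d|\le n+1$ contribute $\lesssim g^{\ell-f_1-f_2}$. From now on assume $|A_d|>n+1$.

If $A_d$ is not contained in a line, its convex hull can be cut into at least $|A_d|-2$ triangles with vertices in $A_d$. Each has area at least $d^2/2$, so
$$|A_d|\ll g^{|B_1|+|B_2|}/d^2.$$
The same bound holds if $A_d$ lies on a line parallel to an axis, since its points are then at least $d^2$ apart. These $d$ contribute $O(g^{k_1+k_2-\ell})$.

For each remaining $d$, the differences of points of $A_d$ are integer multiples of a single vector $(v_1,v_2)\in\Gamma_d$ with $0<|v_i|<g^{|B_i|}$. The $i$th coordinate projection maps $A_d$ injectively into one class modulo $|v_i|$.

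Apply Lemma 2 with $B=\emptyset$ and $E=G_i$, and put $j_i=j(|v_i|)\ge1$. We obtain
$$|A_d|\le j_i\,g^{1+f_i-j_i}\qquad(i=1,2).$$
Since $|A_d|>n+1$, this shows that $j_i\ne f_i+1$, so $j_i\le f_i$. Taking the geometric mean of the two bounds gives
$$\rho_{d^2}(F)\lesssim g^{-(f_1+f_2+j_1+j_2)/2}.\tag{3.4}$$

Now fix $(j_1,j_2)$. The number $v_i$ divides a nonzero element of $\mathcal L(G_i^{(j_i)})$, so it has $\lesssim g^{cj_i}$ possible values. Moreover $d^2$ divides $g^{u_1}v_1+g^{u_2}v_2$. This integer is $O(g^n)$, and it is nonzero because $|g^{u_1}v_1|<g^{u_2}$ and $v_2\ne0$. So the number of $d$ with the given $(j_1,j_2)$ is
$$\lesssim\min\{g^\ell,\ g^{c(j_1+j_2)}\}\le g^{(1-\frac1{2c})\ell+\frac12(j_1+j_2)}.$$
Multiply by (3.4) and sum over the $O(n^2)$ pairs $(j_1,j_2)$. $\square$

## 4. Large moduli: choosing the windows

Put
$$\Lambda=\frac{\kappa_g}{1-\kappa_g}=\frac{4c}{4c-1}\in\Big[\frac65,\frac54\Big],$$
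and fix $0<\sigma\le10^{-3}$. Implied constants may now depend on $\sigma$.

**Proposition 7.** *Let $f=|F|$. Suppose that $n-f\le(\Lambda-10\sigma)f$ and $\ell\ge(1/2-\sigma)f$. Then for every admissible $a$,*
$$S_\ell(a,F)\ll g^{-\sigma f/4}.$$

*Proof.* We may assume that $f$ is large. We measure all sizes in units of $f$, and put
$$\lambda=\frac{n-f}{f}\le\Lambda-10\sigma,\qquad \delta=\frac\ell f,\qquad z=\delta+\sigma\ge\frac12,\qquad \lambda_B=\frac{k_B}f.$$
We say that a set of positions has *mass* $b$ if it contains $bf+O(1)$ free positions, with an absolute implied constant. These rounding errors change the bounds of Section 3 only by constant factors.

Lemmas 3–6 give $S_\ell(a,F)\lesssim g^{\omega f}$, where $\omega$ is the largest entry of the corresponding list:

| Lemma | Data | Entries |
|---|---|---|
| 3 | $B$ of mass $b$ | $\lambda_B-\delta,\quad \frac13(1+\lambda-\delta)-b$ |
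| 4 | $B$ of mass $b$, each $E_i$ of mass $y$, $h\le wf+O(1)$ | $\delta-b-y,\quad \lambda_B-\delta,\quad \frac13(w-\delta)-b$ |
| 5 | $B$ of mass $b$, $W$ of mass $b+y$ | $\delta-b-y,\quad (c-1)y+\lambda_B-\delta,\quad cy+\lambda_W-2\delta$ |
| 6 | $B_1,B_2$ of mass $b$ each | $\delta-2b,\quad \lambda_{B_1}+\lambda_{B_2}-\delta,\quad (1-\frac1{2c})\delta-b$ |

Since $n\le9f/4$, it suffices to find one list whose entries are all at most $-\sigma/2$. Whenever we use Lemma 4 or 5 we take $b+y=z$, so that the first entry is $-\sigma$.

**Range I: $z\ge3/4$.** Cut the positions into two windows of mass $1/2$. Let $B$ be the one with fewer fixed positions, so that $\lambda_B\le\lambda/2$. The entries for Lemma 3 satisfy
$$\lambda_B-\delta\le-\tfrac18+\sigma,$$
$$\tfrac13(1+\lambda-\delta)-\tfrac12\le\tfrac13\big(\tfrac32-9\sigma\big)-\tfrac12=-3\sigma.$$

**Range II: $\Lambda/2\le z\le3/4$.** Take the same $B$, and put $y=z-1/2\le1/4$. In the other half, take the free positions nearest to $B$, of total mass $2y$. Split them into sets $E_1,E_2$ of equal size.

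Lemma 4 applies with $w=\lambda+2z-1/2$. Its last two entries satisfy
$$\lambda_B-\delta\le\tfrac12\Lambda-5\sigma-z+\sigma\le-4\sigma,$$
$$\tfrac13(w-\delta)-\tfrac12=\tfrac13\big(\lambda+z-\tfrac12+\sigma\big)-\tfrac12\le-3\sigma.$$

**Range III: $1/2\le z\le\Lambda/2$.** Here $z\le5/8$. Cut the positions into five consecutive windows $I_1,\dots,I_5$ with masses
$$\tfrac13,\qquad \tfrac23-z,\qquad 2z-1,\qquad \tfrac23-z,\qquad \tfrac13.$$
The middle window may be empty. Put
$$\lambda_i=\lambda_{I_i},\qquad \lambda^-=\lambda_1+\lambda_2,\qquad \lambda^+=\lambda_4+\lambda_5.$$
The statements of Lemmas 4–6 do not distinguish left from right, so we may reverse the labelling of the five windows. The following four cases cover all possibilities.

*Case (a): $\lambda^-+\lambda^+\le z-2\sigma$.*

Use Lemma 6 with $B_1=I_1\cup I_2$ and $B_2=I_4\cup I_5$, so that $b=1-z$. The first entry is at most $3z-2\le-1/8$. The second is at most $-\sigma$. The third equals
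$$\frac{2z}{\Lambda}-1-\Big(1-\frac1{2c}\Big)\sigma\le-\frac\sigma2.$$

*Case (b): $\lambda^-+\lambda^+>z-2\sigma$ and $\min(\lambda^-,\lambda^+)\le1/2-2\sigma$.*

We may assume $\lambda^-\le\lambda^+$, so that $\lambda^+>z/2-\sigma$. Use Lemma 5 with $B=I_1\cup I_2$, $W=I_1\cup I_2\cup I_3$ and $y=2z-1$. As $c\le3/2$, the second entry is at most
$$\big(z-\tfrac12\big)+\big(\tfrac12-2\sigma\big)-\delta=-\sigma.$$
We have $\lambda_W=\lambda-\lambda^+\le\Lambda-z/2-9\sigma$. As $c\ge5/4$ and $z\le\Lambda/2$, the third entry is at most
$$\big(2c-\tfrac52\big)z-c+\Lambda-7\sigma\le\big(c-\tfrac14\big)\Lambda-c-7\sigma=-7\sigma.$$

*Case (c): $\min(\lambda^-,\lambda^+)>1/2-2\sigma$ and $\min(\lambda_1,\lambda_5)\le2/5$.*

We may assume $\lambda_1\le2/5$. Use Lemma 5 with $B=I_1$, $W=I_1\cup I_2\cup I_3$ and $y=z-1/3$. The second entry is at most
$$\tfrac12\big(z-\tfrac13\big)+\tfrac25-\delta=\tfrac7{30}-\tfrac z2+\sigma\le-\tfrac1{60}+\sigma.$$
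We have $\lambda_W=\lambda-\lambda^+\le3/4-8\sigma$. So the third entry is at most
$$\tfrac32\big(z-\tfrac13\big)+\tfrac34-8\sigma-2\delta=\tfrac14-\tfrac z2-6\sigma\le-6\sigma.$$

*Case (d): $\min(\lambda_1,\lambda_5)>2/5$.*

Use Lemma 4 with $B=I_2\cup I_3\cup I_4$, so that $b=1/3$ and $y=z-1/3\le7/24$. Let $E_1\subset I_1$ and $E_2\subset I_5$ consist of the free positions nearest to $B$, equal in number and of mass $y$ each.

The smallest window containing $B\cup E_1$ has mass $z$ and misses $I_5$. Likewise, the smallest window containing $B\cup E_2$ has mass $z$ and misses $I_1$. Since $\lambda-2/5\le17/20$, we may take $w=z+17/20$. Also $\lambda_B\le5/4-4/5=9/20$. Hence
$$\lambda_B-\delta\le-\tfrac1{20}+\sigma,\qquad \tfrac13(w-\delta)-\tfrac13=-\tfrac1{20}+\tfrac\sigma3.$$

In every case all entries are at most $-\sigma/2$. $\square$

## 5. All moduli, and the proofs of the theorems

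**Proposition 8.** *Let $f=|F|$ and suppose that $n-f\le(\Lambda-11\sigma)f$. Then for every $\ell\ge0$ and every admissible $a$,*
$$S_\ell(a,F)\ll g^{-\sigma\ell/10}.$$

*Proof.* Since $S_\ell(a,F)\le g^{\ell+1}$, we may assume that $\ell$ is large in terms of $\sigma$. Also $S_\ell(a,F)=0$ unless $\ell<n/2\le9f/8$. So Proposition 7 gives the result when $\ell\ge(1/2-\sigma)f$.

Suppose that $\ell<(1/2-\sigma)f$. Then
$$r=\Big\lfloor\frac f{(1+\sigma)\ell}\Big\rfloor\ge2,\qquad (1+\sigma)\ell\le\frac fr\le\frac32(1+\sigma)\ell.$$
Cut the positions into $r$ windows, each with $\lfloor f/r\rfloor$ or $\lceil f/r\rceil$ free positions. Let $W_1$ have the fewest fixed positions, and let $W_2$ have the next fewest. Write $f_i=f_{W_i}$. For large $\ell$ we have
$$(1+\sigma)\ell-1\le f_i\le2\ell,$$
$$k_{W_1}\le\frac{n-f}r\le(\Lambda-11\sigma)(f_1+1)\le(\Lambda-10\sigma)f_1.$$
Also $k_{W_2}\le(n-f)/(r-1)\le2(n-f)/r$, so $|W_2|\le7\ell$.

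Let $F_i=(F\cap W_i)-\min W_i$. Let $s_i,s_i'$ be independent and uniform on $\Omega(F_i)$, and put
$$\pi_i(d)=\mathbb P(s_i\equiv s_i'\bmod d^2).$$
Condition on the digits outside $W_1\cup W_2$ and apply Cauchy–Schwarz. Since $g$ is invertible modulo $d^2$, this gives
$$\rho_{d^2}(F)\le\sqrt{\pi_1(d)\pi_2(d)}.$$
Separating the event $s_i=s_i'$, we have
$$\sum_{d\in\mathcal D_\ell}\pi_i(d)\le g^{\ell+1-f_i}+\max_{s'\in\Omega(F_i)}S_\ell(-s',F_i).$$
The first term on the right is $O(g^{-\sigma\ell})$.

For $i=1$, apply Proposition 7 with $|W_1|$ and $F_1$ in place of $n$ and $F$. Its hypotheses hold because of the bound on $k_{W_1}$, because $\ell\ge f_1/2$, and because $-s'$ is admissible. So the second term is $O(g^{-\sigma\ell/4})$.

For $i=2$, the divisor bound and $|W_2|\le7\ell$ show that the second term is $O(g^{\sigma\ell/20})$.

Cauchy–Schwarz over $d$ now gives
$$S_\ell(a,F)\le T_\ell(F)\ll\big(g^{-\sigma\ell/4}g^{\sigma\ell/20}\big)^{1/2}=g^{-\sigma\ell/10}.\qquad\square$$

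**Proof of Theorem 2.** Write $\mathcal N=a+\Omega(F)$, where $|F|=f=n-k$ and $a$ is admissible. We have
$$\frac kf\le\frac{\kappa_g-\varepsilon}{1-\kappa_g}\le\Lambda-\varepsilon.$$
So Proposition 8 applies with $\sigma=\min(\varepsilon/11,10^{-3})$. Summing over all $\ell$ with $g^{\ell+1}>D$ proves the theorem with $\eta=\sigma/10$. $\square$

**Proof of Theorem 1.** We may assume that $n$ is large. Split $\mathcal N$ according to its last two digits. This increases $k$ by at most 2, so the hypothesis holds for each part with $\varepsilon/2$ in place of $\varepsilon$. It therefore suffices to treat the case where the last two digits are prescribed. Then $\theta(\mathcal N)$ is 0 or 1.

If $\theta(\mathcal N)=0$, no element is squarefree and we are done. Suppose that $\theta(\mathcal N)=1$. Then every $s\in\mathcal N$ is nonzero, and
$$\mu^2(s)=\sum_{\substack{d^2\mid s\\(d,g)=1}}\mu(d).$$
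By Theorem 2, the terms with $d>n^{1/5}$ contribute $O(n^{-\eta'}|\mathcal N|)$ to $\sum_{s\in\mathcal N}\mu^2(s)$, for some $\eta'>0$.

Let $1<d\le n^{1/5}$ with $(d,g)=1$, and put $q=d^2$. If $q\nmid h$, then each $hg^j/q$ is at distance at least $1/q$ from the integers. Grouping the terms $x=0$ and $x=1$ gives
$$\Big|\frac1g\sum_{x=0}^{g-1}e^{2\pi ixhg^j/q}\Big|\le\frac{g-2+2\cos(\pi/q)}g\le1-\frac4{gq^2}.$$
Multiply these bounds over $j\in F$, noting that $|F|\ge4n/9$ and $q^2\le n^{4/5}$. By orthogonality of additive characters,
$$\frac{\#\{s\in\mathcal N:\ d^2\mid s\}}{|\mathcal N|}=\frac1{d^2}+O\big(\exp(-n^{1/5}/g)\big).$$
This also holds trivially for $d=1$. Summing over $d$, we obtain
$$\frac1{|\mathcal N|}\sum_{s\in\mathcal N}\mu^2(s)=\sum_{(d,g)=1}\frac{\mu(d)}{d^2}+O\big(n^{-1/5}+n^{-\eta'}\big).$$
The sum on the right equals $\prod_{p\nmid g}(1-p^{-2})$. $\square$
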